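\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\zj}{\emptyset'}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\uh}{\upharpoonright}

\begin{document}

\title{Density, finite extensions, and the covering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D32; Secondary 68Q30, 03D30}

\begin{abstract}
Day and Miller completed the solution of the covering problem with a notion of forcing and a finite injury effectivization of it. We replace both by one short finite extension argument, which yields a Martin-L\"of random set $X<_T\zj$ above all $K$-trivial sets.
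\end{abstract}

\maketitle

\section{Introduction}

Call a set \emph{incomplete} if it does not compute $\zj$. By a theorem of Hirschfeldt, Nies and Stephan \cite{HNS}, the c.e.\ sets below incomplete Martin-L\"of random sets are all $K$-trivial. Stephan's \emph{covering problem} asks for a converse:
\begin{quote}
Does every $K$-trivial set lie Turing below an incomplete Martin-L\"of random set?
\end{quote}
The answer is yes; see \cite{survey} for an account of the solution. Day and Miller \cite{DM} supplied the last step, following work of Bienvenu, Greenberg, Ku\v{c}era, Nies and Turetsky \cite{BGKNT} and of Bienvenu, H\"olzl, Miller and Nies \cite{BHMN}. They showed that a Martin-L\"of random set $X$ can compute all $K$-trivial sets at once while meeting any one of these demands:
\begin{itemize}
\item[(a)] $X$ is incomplete.
\item[(b)] $X<_T\zj$.
\item[(c)] $X$ is incomplete and computes no member of a prescribed countable family of non-$K$-trivial sets.
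\end{itemize}

The solution goes through Lebesgue density. Write $\mu$ for the uniform measure on $2^\omega$. For a measurable set $S$, a string $\sigma$ and $X\in2^\omega$, put
\[
\mu_\sigma(S)=2^{|\sigma|}\mu(S\cap[\sigma])
\qquad\text{and}\qquad
\rho(S\mid X)=\liminf_n\mu_{X\uh n}(S).
\]
The central result of \cite{DM} is the existence of a set $X$, even a $\Delta^0_2$ one, such that:
\begin{enumerate}
\item\label{random} $X$ is Martin-L\"of random;
\item\label{notone} $\rho(P\mid X)<1$ for some $\Pi^0_1$ class $P\ni X$ ($X$ is not a \emph{density-one point});
\item\label{positive} $\rho(S\mid X)>0$ for every $\Pi^0_1$ class $S\ni X$ ($X$ is a \emph{positive density point}).
\end{enumerate}
We prove all of these results with a single construction.

\begin{thm}\label{thm:main}
Let $\seq{A_n\colon n\in\omega}$ be a sequence of sets, none of them $K$-trivial. Some $X\leq_T\zj\oplus\bigoplus_n A_n$ has properties \eqref{random}--\eqref{positive}, computes every $K$-trivial set, and computes no $A_n$.
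\end{thm}

The set $\zj$ is not $K$-trivial. Taking $A_n=\zj$ for all $n$ therefore gives (a), (b) and a $\Delta^0_2$ set with properties \eqref{random}--\eqref{positive}. Adding $\zj$ to a given family gives (c).

Day and Miller force with pairs consisting of a string and a $\Pi^0_1$ class. They prune the class once for each density requirement, and maintain a bound on the measure lost in every cylinder that survives. To get below $\zj$ they use a second construction, which keeps a stack of guesses at the classes and backtracks when a guess fails. From that construction we keep one idea: $X$ should leave a class whose density has become too small. But we fix the thresholds in advance and treat the classes together, by a union bound that can be applied afresh at each step. As a result, only a string is passed from one step to the next. There are no auxiliary classes to maintain and there is no injury, and the bound on the degree of $X$ can be read off from the definition of a step. This argument is given in Section~\ref{sec:construction}, and it already proves the existence of a $\Delta^0_2$ set with properties \eqref{random}--\eqref{positive}.

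Statements (a) and (b) could then be deduced by quoting \cite{BGKNT,BHMN}, as in \cite{DM}. Instead, Section~\ref{sec:computing} proves what is needed, adapting arguments from \cite{BHMN,DM}. Since our construction applies to arbitrary closed sets, incompleteness becomes a special case of cone avoidance, and we do not need Franklin and Ng's characterization of the incomplete random sets \cite{FN}. Besides the Lebesgue density theorem and basic facts about Martin-L\"of and Solovay tests (see \cite{book}), we quote only two standard theorems on $K$-triviality. Both predate the solution of the covering problem.

\begin{thm}[Nies \cite{Nies}]\label{thm:nies}
Every $K$-trivial set is Turing below a c.e.\ $K$-trivial set. If $A$ is $K$-trivial, then every Martin-L\"of random set is Martin-L\"of random relative to $A$.
\end{thm}

\noindent In particular $\zj$, which computes a Martin-L\"of random set, is not $K$-trivial.

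\begin{thm}[Hirschfeldt, Nies and Stephan \cite{HNS}]\label{thm:base}
If $A\leq_T X$ and $X$ is Martin-L\"of random relative to $A$, then $A$ is $K$-trivial.
\end{thm}

\section{The construction}\label{sec:construction}

Let $P$ be a $\Pi^0_1$ class of Martin-L\"of random sets with $\mu(P)>1/2$, such as the complement of a suitable level of a universal test. No cylinder is contained in $P$, because every cylinder has a computable member. Let $\seq{S_e\colon e\in\omega}$ be any sequence of closed subsets of $2^\omega$. We write $\prec$ for the proper prefix relation and $\lambda$ for the empty string.

Call a string $\tau$ \emph{good} if $\mu_\tau(P)>1/2$. A \emph{$k$-extension} of $\sigma$ is a good string $\tau\succ\sigma$ such that, for every $e<k$,
\begin{equation}\label{eq:ext}
[\tau]\cap S_e=\emptyset
\qquad\text{or}\qquad
\mu_\nu(S_e)>2^{-e-2}\text{ whenever }\sigma\preceq\nu\prec\tau.
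\end{equation}
Note that the second alternative places no demand on $\mu_\tau(S_e)$. A $k$-extension $\xi$ of a $k$-extension $\tau$ of $\sigma$ is again a $k$-extension of $\sigma$: if $[\xi]$ meets $S_e$, then so does $[\tau]$, and the second alternative holds both from $\sigma$ to $\tau$ and from $\tau$ to $\xi$.

\begin{claim}\label{cl:exists}
For every $k$, each good string $\sigma$ has a $k$-extension.
\end{claim}
\begin{proof}
We use a standard estimate, which also appears in \cite{BHMN,DM}. Let
\[
B_e=S_e\cap\bigcup\{[\nu]\colon\nu\succeq\sigma\text{ and }\mu_\nu(S_e)\leq2^{-e-2}\}.
\]
The minimal strings $\nu$ in this union give disjoint cylinders, and $S_e$ fills at most a fraction $2^{-e-2}$ of each. So $\mu_\sigma(B_e)\leq2^{-e-2}$, and
\[
\mu_\sigma\Big(\bigcup_{e<k}B_e\Big)\leq1/2<\mu_\sigma(P).
\]
By the Lebesgue density theorem, there is a $Z\in(P\cap[\sigma])\setminus\bigcup_{e<k}B_e$ with $\rho(P\mid Z)=1$. Choose $\tau$ with $\sigma\prec\tau\prec Z$ so long that $\tau$ is good and $[\tau]$ misses each of the closed sets $S_0,\dots,S_{k-1}$ that does not contain $Z$. For the remaining $e<k$ we have $Z\in S_e\setminus B_e$, which gives the second alternative in \eqref{eq:ext}.
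\end{proof}

\begin{claim}\label{cl:dip}
For every $k$, each good string $\sigma$ has a $k$-extension $\tau$ with $\mu_\tau(P)\leq3/4$.
\end{claim}
\begin{proof}
Suppose not. Call a $k$-extension $\tau$ of $\sigma$ \emph{optimal} if $[\tau]$ meets as few of $S_0,\dots,S_{k-1}$ as possible. Optimal strings exist by Claim~\ref{cl:exists}. We show that if $\tau$ is optimal, then so are $\tau0$ and $\tau1$.

Both are good, because $\mu_{\tau i}(P)\geq2\mu_\tau(P)-1>1/2$. By Claim~\ref{cl:exists}, $\tau$ has a $k$-extension $\xi$, which is also a $k$-extension of $\sigma$. Suppose that $e<k$ and $[\tau]$ meets $S_e$. Since $\tau$ is optimal, $[\xi]$ meets $S_e$ too. Applying \eqref{eq:ext} to the step from $\tau$ to $\xi$, we get $\mu_\tau(S_e)>2^{-e-2}$. This shows that $\tau0$ and $\tau1$ are $k$-extensions of $\tau$, and hence of $\sigma$. Their cylinders lie inside $[\tau]$, so they are optimal.

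By induction, all strings extending an optimal $\tau$ are good. As $P$ is closed, it follows that $[\tau]\subseteq P$, a contradiction.
\end{proof}

Say that an oracle $D$ \emph{measures} a closed set $S$ if $D$ computes the real $\mu_\sigma(S)$, uniformly in $\sigma$, and $\{\sigma\colon[\sigma]\cap S=\emptyset\}$ is c.e.\ in $D$. For example, $\zj$ measures every $\Pi^0_1$ class, uniformly in an index.

\begin{thm}\label{thm:density}
There is an $X\in P$ such that $\rho(P\mid X)<1$, and $\rho(S_e\mid X)>0$ whenever $X\in S_e$. If $D\geq_T\zj$ measures $S_e$ uniformly in $e$, then we can take $X\leq_T D$.
\end{thm}
\begin{proof}
Start with the good string $\sigma_0=\lambda$. By Claim~\ref{cl:dip}, we can let $\sigma_{k+1}$ be a $k$-extension of $\sigma_k$ with $\mu_{\sigma_{k+1}}(P)<4/5$. Put $X=\bigcup_k\sigma_k$. Every $[\sigma_k]$ meets $P$, so $X\in P$, and clearly $\rho(P\mid X)\leq4/5$. If $X\in S_e$, then the first alternative in \eqref{eq:ext} never holds for $e$, so $\mu_{X\uh n}(S_e)>2^{-e-2}$ for all $n\geq|\sigma_{e+1}|$.

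The conditions on $\sigma_{k+1}$ form a finite positive combination of strict inequalities between $D$-computable reals and statements $[\sigma_{k+1}]\cap S_e=\emptyset$. They are therefore c.e.\ in $D$, uniformly in $k$ and $\sigma_k$, and $D$ can find $\sigma_{k+1}$ by searching.
\end{proof}

When $\seq{S_e\colon e\in\omega}$ lists the $\Pi^0_1$ classes and $D=\zj$, Theorem~\ref{thm:density} gives a $\Delta^0_2$ set with properties \eqref{random}--\eqref{positive}.

\section{Controlling what the set computes}\label{sec:computing}

The first claim is a theorem of \cite{BGKNT}. The proof is a version of the domination argument in \cite[Lemma~3.5]{BHMN}.

\begin{claim}\label{cl:covers}
If $X\in P$ and $\rho(P\mid X)<1$, then every $K$-trivial set is Turing below $X$.
\end{claim}
\begin{proof}
Fix a rational $\delta>0$ with $\rho(P\mid X)<1-\delta$. Write $P=\bigcap_tP_t$ for a computable decreasing sequence of clopen sets, and consider the uniformly $\Sigma^0_1$ classes
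\[
W_{n,t}=\bigcup\{[\nu]\colon\mu_\nu(P_n\setminus P_t)>\delta\}.
\]
They grow as $n$ decreases or $t$ increases. Summing over the minimal strings $\nu$ shows that $\mu(W_{n,t})\leq\mu(P_n\setminus P_t)/\delta$. For each $n$ there is a $\nu\prec X$ with $[\nu]\subseteq P_n$ and $\mu_\nu(P)<1-\delta$, so $X\in W_{n,t}$ for large $t$. Hence $X$ computes a function $f$ such that $X\in W_{n,f(n)}$ for all $n$.

By Theorem~\ref{thm:nies}, it is enough to show that $X$ computes each c.e.\ set $B$ relative to which it is Martin-L\"of random. Fix a computable enumeration $\seq{B_t\colon t\in\omega}$ of such a set. Using $B$, compute $0=t_0<t_1<\cdots$ with $B_{t_{i+1}}\uh t_i=B\uh t_i$. No point lies in more than two of the sets $P_{t_i}\setminus P_{t_{i+2}}$, so $\sum_i\mu(W_{t_i,t_{i+2}})\leq2/\delta$. Thus these classes form a Solovay test relative to $B$, and $X\notin W_{t_i,t_{i+2}}$ for all large $i$. For such $i$ and $t_i\leq n<t_{i+1}$, we must have $f(n)>t_{i+2}$, so $B(n)=B_{f(n)}(n)$. Therefore $B\leq_T X$.
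\end{proof}

We turn to cone avoidance. Regard the output $\Phi^Z$ of a Turing functional as a finite or infinite binary sequence, cut off at the first input on which it does not return a bit. For a string $\alpha$, let $C_\alpha$ be the $\Sigma^0_1$ class $\{Z\colon\alpha\preceq\Phi^Z\}$. For $A\in2^\omega$, define the closed set
\[
S(\Phi,A)=\{Z\colon\Phi^Z\preceq A\}=2^\omega\setminus\bigcup_{\alpha\not\prec A}C_\alpha.
\]
In the next proof, the classes $V_n$ come from the cone avoidance argument of \cite{DM}, and the iterated test is the one used in \cite{BHMN} to relate density to difference tests. What we add is the observation that the closed set need not be effective.

\begin{claim}\label{cl:avoid}
If $A$ is not $K$-trivial, $X$ is Martin-L\"of random and $\Phi^X=A$, then $\rho(S(\Phi,A)\mid X)=0$.
\end{claim}
\begin{proof}
Let $S=S(\Phi,A)$. By Theorem~\ref{thm:base}, some Martin-L\"of test $\seq{U_n^A\colon n\in\omega}$ relative to $A$ captures $X$. Write $U_n^\alpha$ for the open set enumerated into the $n$th level when the string $\alpha$ is used as the oracle. The classes $V_n=\bigcup_\alpha(C_\alpha\cap U_n^\alpha)$ are uniformly $\Sigma^0_1$ and contain $X$. Also $V_n\cap S\subseteq U_n^A$, so $\mu(V_n\cap S)\leq2^{-n}$.

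Suppose that $\rho(S\mid X)>0$. Then no $\mu_{X\uh n}(S)$ is zero, so there is a $c\geq1$ in $\omega$ with $\mu_\sigma(S)>2^{-c+1}$ for all $\sigma\prec X$. For these $\sigma$,
\begin{equation}\label{eq:small}
\mu_\sigma(V_{|\sigma|+c})\leq1-\mu_\sigma(S)+2^{-c}<1-2^{-c}.
\end{equation}
For an arbitrary string $\sigma$, enumerate a prefix-free set of strings $\tau\succeq\sigma$ that generates $V_{|\sigma|+c}\cap[\sigma]$, but stop if the next string would take the total weight $\sum2^{-|\tau|}$ above $(1-2^{-c})2^{-|\sigma|}$. Let $T_\sigma$ be the set enumerated. If $\sigma\prec X$, then by \eqref{eq:small} the enumeration is never stopped, so $T_\sigma$ contains a prefix of $X$.

Let $G_0=\{\lambda\}$ and $G_{m+1}=\bigcup_{\sigma\in G_m}T_\sigma$. These sets are uniformly c.e. By induction, $G_m$ has weight at most $(1-2^{-c})^m$ and contains a prefix of $X$. This contradicts the randomness of $X$.
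\end{proof}

\begin{claim}\label{cl:measures}
If $A$ is not $K$-trivial, then $A\oplus\zj$ measures $S(\Phi,A)$, uniformly in $\Phi$ and $A$.
\end{claim}
\begin{proof}
The complement of $S=S(\Phi,A)$ is $\Sigma^0_1$ relative to $A$, so by compactness $A$ can enumerate the cylinders that miss $S$. Let $E_n=\bigcup\{C_\alpha\colon|\alpha|\leq n\text{ and }\alpha\not\prec A\}$. The complement of $S$ lies between $E_n$ and $E_n\cup C_{A\uh n}$, so
\[
\mu_\sigma(E_n)\leq1-\mu_\sigma(S)\leq\mu_\sigma(E_n)+\mu_\sigma(C_{A\uh n}).
\]
From $A$ we get $\Sigma^0_1$ indices for $E_n$ and $C_{A\uh n}$, and then $\zj$ computes both bounds. The classes $C_{A\uh n}$ decrease to $\{Z\colon\Phi^Z=A\}$, which is null by Theorem~\ref{thm:base}. So we can search for an $n$ at which the bounds are as close as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=\zj\oplus\bigoplus_nA_n$. Let $\seq{S_e\colon e\in\omega}$ list, by their indices, all $\Pi^0_1$ classes and all sets $S(\Phi,A_n)$. By Claim~\ref{cl:measures}, $D$ measures these sets uniformly. The set $X\leq_T D$ given by Theorem~\ref{thm:density} has properties \eqref{random}--\eqref{positive}, and by Claim~\ref{cl:covers} it computes every $K$-trivial set. If $\Phi^X=A_n$, then $X\in S(\Phi,A_n)$, and so $\rho(S(\Phi,A_n)\mid X)>0$. This contradicts Claim~\ref{cl:avoid}, so $X$ computes no $A_n$.
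\end{proof}

\end{document}
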